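# A short proof of the decay of correlations for one-dimensional continuous spins with long-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menz and Nittka considered unbounded real spins on $\mathbb Z$ whose interaction decays like $|i-j|^{-2-\alpha}$. Their main theorem states that covariances decay like $|i-j|^{-2-\tilde\alpha}$ for some $\tilde\alpha\in(0,\alpha)$, uniformly in the volume and the boundary condition. We give a short, self-contained proof, which yields the optimal exponent $2+\alpha$. It consists of one integration by parts, one exchange of two copies of the system, and a geometric series. It uses no correlation inequality and no bootstrap.

## 1. The result

Fix $\alpha,\delta,D>0$ and $L\ge0$, and put
$$s=2+\alpha,\qquad g(n)=(1+|n|)^{-s}.$$
For a finite set $\Lambda\subset\mathbb Z$, let $\mu$ be the probability measure on $\mathbb R^\Lambda$ with density proportional to $e^{-H}$, where
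$$H(x)=\sum_{k\in\Lambda}\psi_k(x_k)+\frac12\sum_{k,l\in\Lambda}M_{kl}x_kx_l .$$
We assume:

- **(A1)** Each $\psi_k:\mathbb R\to\mathbb R$ is the sum of a convex function and an $L$-Lipschitz function.
- **(A2)** $M$ is symmetric, and $M_{kk}\ge\delta+\sum_{l\ne k}|M_{kl}|$ for every $k$.
- **(A3)** $|M_{kl}|\le D\,g(k-l)$ for $k\neq l$.

**Theorem.** *There is a constant $C=C(\alpha,\delta,D,L)$ such that*
$$|\operatorname{cov}_\mu(x_i,x_j)|\le \frac{C}{(1+|i-j|)^{2+\alpha}}\qquad\text{for all } i,j\in\Lambda .$$

This contains the main theorem of Menz and Nittka [MN, Theorem 1.4], for every $\tilde\alpha\in(0,\alpha]$. Their hypotheses imply (A1)–(A3); they also require the Lipschitz part of $\psi_k$ to be bounded, which we do not need. A tempered boundary condition adds the linear function $x_k\sum_{l\notin\Lambda}M_{kl}x_l$ to $\psi_k$. Linear functions can be absorbed into the convex part, so the bound is uniform in the volume, the boundary condition and any external field.

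### Previous results

Zegarlinski [Z] proved exponential decay for interactions of finite range. For the long-range case, the only earlier argument I know is that of [MN]. After doubling the variables, it has five steps:

1. comparison with a ferromagnet, through the second Griffiths inequality;
2. single-site exponential moment bounds, through stochastic domination and a matrix inversion;
3. truncation of the interaction at a range depending on $|i-j|$;
4. a quantitative form of Zegarlinski's argument, which gives decay with a small exponent;
5. improvement of the exponent to $2+\tilde\alpha$, by the Lebowitz and Simon inequalities and an iteration of depth of order $\log|i-j|$.

Henderson and Menz [HM, Theorem 2.13] refined step 5. For ferromagnets with even potentials and zero field, their theorem upgrades summable algebraic decay of covariances to the decay rate of the interaction. Together with the reduction in [MN], that statement gives the exponent $2+\alpha$. For bounded ferromagnetic spins, see Spohn and Zwerger [SZ].

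Both [MN] and [HM], in their arXiv versions, rely on the Lebowitz inequality for general even potentials. That inequality does not hold in this generality (Remark 2).

### What is new

The contribution is the proof. It replaces steps 1, 3, 4 and 5 by a single union bound over paths of blocks of a *fixed* length, and step 2 by an integration by parts. It reaches the optimal exponent directly, for interactions of either sign, and without the Lebowitz inequality.

The key is Lemma 1, an exponential moment bound that restricts each coefficient separately but not their sum. It controls the unbounded spins along an arbitrarily long path, at a small cost per step.

Several ideas are borrowed:

- Two copies of the system, and sign flips of their difference on blocks, appear in [Z] and [MN].
- Lemma 2 applies to blocks the two-copy form of the Edwards–Sokal coupling [ES], known as cluster swapping. See Chayes, Machta and Redner [CMR] and Sheffield [S, Chapter 8], and also [CP] and [EHL].
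- Bounding correlations by sums over self-avoiding paths goes back to Fisher [F].
- The use of a finite total interaction between two half-lines is classical; see Ruelle [R].

No result from these papers is assumed below.

## 2. Two lemmas

Let $x$ and $y$ be independent samples from $\mu$, and put $p=x-y$. Then
$$2\operatorname{cov}_\mu(x_i,x_j)=\mathbb E[p_ip_j].$$

**Lemma 1.** *Let $v=8/\delta+16L^2/\delta^2$. If $0\le t_k\le\delta/8$ for every $k\in\Lambda$, then*
$$\mathbb E\exp\Big(\sum_k t_kp_k^2\Big)\le\exp\Big(v\sum_k t_k\Big).$$

*Proof.* Let $\mathbb E_t$ denote expectation under the density proportional to $e^{-\Phi}$, where
$$\Phi(x,y)=H(x)+H(y)-\sum_l t_lp_l^2 .$$
This density has Gaussian tails. Indeed, $x\cdot Mx\ge\delta|x|^2$ by (A2), each $\psi_l(z)$ is at least $-\mathrm{const}\cdot(1+|z|)$, and $\sum_l t_lp_l^2\le\frac\delta4(|x|^2+|y|^2)$.

Choose $k$ for which $m=\mathbb E_t[p_k^2]$ is largest, and let $\partial=\partial_{x_k}-\partial_{y_k}$, so that $\partial p_k=2$. By (A1),
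$$p_k\big(\psi_k'(x_k)-\psi_k'(y_k)\big)\ge-2L|p_k|$$
almost everywhere. Hence
$$\partial\big(p_ke^{-\Phi}\big)=(2-p_k\,\partial\Phi)\,e^{-\Phi}\le\Big(2+2L|p_k|+4t_kp_k^2-\sum_lM_{kl}p_kp_l\Big)e^{-\Phi}.$$
The function $p_ke^{-\Phi}$ is locally Lipschitz and vanishes at infinity. Integrating along lines in the direction of $\partial$ shows that the right side has nonnegative integral.

Since $|\mathbb E_t[p_kp_l]|\le m$, (A2) gives $\sum_lM_{kl}\mathbb E_t[p_kp_l]\ge\delta m$. As $4t_k\le\delta/2$, we obtain
$$\frac\delta2\,m\le2+2L\sqrt m\le 2+\frac\delta4\,m+\frac{4L^2}{\delta}.$$
Thus $m\le v$. The same bound holds with $\lambda t$ in place of $t$, for $0\le\lambda\le1$. Therefore
$$\log\mathbb E\exp\Big(\sum_lt_lp_l^2\Big)=\int_0^1\sum_lt_l\,\mathbb E_{\lambda t}[p_l^2]\,d\lambda\le v\sum_lt_l.\qquad\square$$

Let $R\ge1$ be an integer, to be chosen at the end. The *blocks* are the nonempty sets
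$$B_a=\Lambda\cap[aR,(a+1)R),\qquad a\in\mathbb Z.$$
Join every two distinct blocks by an *edge* $e=\{a,b\}$, of length $|e|=|a-b|$, and put
$$U_e=\frac12\sum_{k\in B_a,\ l\in B_b}M_{kl}p_kp_l .$$
Fix $i,j\in\Lambda$. Let $\Gamma$ be the set of self-avoiding paths from the block of $i$ to the block of $j$. If these blocks coincide, $\Gamma$ consists of the path with no edges.

**Lemma 2.** *We have*
$$\big|\mathbb E[p_ip_j]\big|\le\sum_{\gamma\in\Gamma}T(\gamma),\qquad\text{where}\quad T(\gamma)=\mathbb E\Big[|p_ip_j|\prod_{e\in\gamma}\big(1-e^{-2|U_e|}\big)\Big].$$

*Proof.* With $q=x+y$,
$$H(x)+H(y)=\sum_k\big(\psi_k(x_k)+\psi_k(y_k)\big)+\tfrac14\,q\cdot Mq+\tfrac14\,p\cdot Mp .$$
Exchanging $x$ and $y$ on a block fixes $q$ and reverses the sign of $p$ on that block. So $H(x)+H(y)=H_0+\sum_eU_e$, where $H_0$ is invariant under every such exchange.

Given $(x,y)$, independently declare each edge $e$ *closed* with probability $e^{U_e-|U_e|}$, and *open* otherwise. The joint density of $(x,y)$ and the edge states is proportional to
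$$e^{-H_0}\prod_{e\text{ closed}}e^{-|U_e|}\prod_{e\text{ open}}\big(e^{-U_e}-e^{-|U_e|}\big).$$

Fix the edge states, and exchange $x$ and $y$ on all blocks in the open cluster of the block of $i$. This preserves Lebesgue measure, $H_0$, and every $|U_e|$. It also preserves $U_e$ for open $e$, because an open edge has both ends or neither end in the cluster. So it preserves the joint law.

If the block of $j$ lies outside the cluster, the exchange reverses the sign of $p_ip_j$. Such edge states contribute zero to $\mathbb E[p_ip_j]$, and hence
$$\big|\mathbb E[p_ip_j]\big|\le\sum_{\gamma\in\Gamma}\mathbb E\big[|p_ip_j|\,\mathbf 1\{\text{all edges of }\gamma\text{ are open}\}\big].$$
Given $(x,y)$, the edges are independent, and $e$ is open with probability at most $1-e^{-2|U_e|}$. $\square$

## 3. Proof of the theorem

Call an edge *short* if $|e|=1$, and *long* otherwise. We show that each short edge of a path costs a factor $\theta<1$ that does not depend on $R$, while each long edge costs a factor that is small when $R$ is large.

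### Step 1. The interaction between two blocks

For $e=\{a,b\}$, let $w_e=\sum_{k\in B_a,\,l\in B_b}|M_{kl}|$. At most $r$ pairs of sites at distance $r$ straddle a given block boundary. So (A3) gives
$$w_e\le W:=D\sum_{r\ge1}r\,g(r)<\infty\qquad\text{if $e$ is short.}\tag{1}$$
A long edge involves at most $R^2$ pairs of sites, each at distance at least $(|e|-1)R\ge(1+|e|)R/3$. So
$$w_e\le3^sD\,R^{-\alpha}g(|e|)\qquad\text{if $e$ is long.}\tag{2}$$

### Step 2. The cost of one path

Choose $\eta\in(0,\delta/24]$ so small that $\theta:=e^{-\eta v}<1$ satisfies $\theta^2\ge1-e^{-2Wv}$. These constants do not depend on $R$. Then
$$1-e^{-Wz}\le\theta^2e^{\eta z}\qquad\text{for all }z\ge0.\tag{3}$$
Indeed, for $z\le2v$ the left side is at most $\theta^2$, and for $z\ge2v$ the right side is at least $1$.

Since $|p_kp_l|\le\frac12(p_k^2+p_l^2)$, we have $2|U_e|\le w_eS_e$. Here $S_e$ is a convex combination, with nonrandom coefficients, of the $p_k^2$ with $k$ in the two blocks of $e$. Likewise $|p_ip_j|\le S_0:=\frac12(p_i^2+p_j^2)$.

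By (1), (3) and the inequalities $1-e^{-z}\le z\le\eta^{-1}e^{\eta z}$,
$$|p_ip_j|\le\frac{e^{\eta S_0}}{\eta},\qquad
1-e^{-2|U_e|}\le\begin{cases}\theta^2\,e^{\eta S_e}&\text{if $e$ is short},\\[2pt] (w_e/\eta)\,e^{\eta S_e}&\text{if $e$ is long}.\end{cases}\tag{4}$$

Let $\gamma\in\Gamma$ have $n$ edges, and write
$$\eta\Big(S_0+\sum_{e\in\gamma}S_e\Big)=\sum_kt_kp_k^2 .$$
Each block meets at most two edges of $\gamma$, so $0\le t_k\le3\eta\le\delta/8$. Also $\sum_kt_k=(n+1)\eta$. By Lemma 1,
$$\mathbb E\exp\Big(\eta S_0+\eta\sum_{e\in\gamma}S_e\Big)\le\theta^{-(n+1)}.$$
Multiply the bounds (4), take expectations, and use (2). This gives
$$T(\gamma)\le\frac1{\eta\theta}\prod_{\substack{e\in\gamma\\ \text{short}}}\theta\ \prod_{\substack{e\in\gamma\\ \text{long}}}\varepsilon\,g(|e|),\qquad\text{where}\quad\varepsilon=\frac{3^sD}{\eta\theta}\,R^{-\alpha}.\tag{5}$$

### Step 3. The sum over paths

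Put $A=\sup_{r\in\mathbb Z}\theta^{|r|}/g(r)$ and $c=2^{s+1}\sum_{r\in\mathbb Z}g(r)$. Both are finite and independent of $R$. For any integers $r$ and $u$, one of $|u|$ and $|r-u|$ is at least $|r|/2$. So one of $g(u)$ and $g(r-u)$ is at most $2^sg(r)$, and therefore
$$g*g\le c\,g.\tag{6}$$

Let $i\in B_a$ and $j\in B_b$. A path in $\Gamma$ with $m$ long edges consists of these edges and $m+1$ runs of short edges, some possibly empty. By self-avoidance, a run never changes direction. Thus a run with displacement $r$ contributes $\theta^{|r|}\le A\,g(r)$ to (5). Moreover, the path is determined by the $2m+1$ successive displacements of its runs and long edges, and these add up to $b-a$.

By Lemma 2, (5) and (6),
$$2\,|\operatorname{cov}_\mu(x_i,x_j)|\le\frac1{\eta\theta}\sum_{m\ge0}A^{m+1}\varepsilon^m\,g^{*(2m+1)}(b-a)\le\frac{A\,g(b-a)}{\eta\theta}\sum_{m\ge0}(\varepsilon Ac^2)^m .$$
Now fix $R=R(\alpha,\delta,D,L)$ so large that $\varepsilon Ac^2\le\frac12$. Since $1+|i-j|\le R(1+|a-b|)$, we have $g(b-a)\le R^sg(i-j)$. We conclude that
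$$|\operatorname{cov}_\mu(x_i,x_j)|\le\frac{A\,R^s}{\eta\theta}\,g(i-j).\qquad\blacksquare$$

## 4. Remarks

**Remark 1 (the exponent is optimal).** Take $\psi_k=0$ and $M=\kappa I-J$, where $J_{kl}=g(k-l)\mathbf 1\{k\ne l\}$ and $\kappa=\delta+\sum_{r\in\mathbb Z}g(r)$. The covariance matrix is $M^{-1}=\sum_{n\ge0}\kappa^{-n-1}J^n$. Hence $\operatorname{cov}_\mu(x_i,x_j)\ge\kappa^{-2}g(i-j)$ for $i\ne j$.

**Remark 2 (the Lebowitz inequality).** Lemma 5.2 of [MN] asserts the Lebowitz inequality for ferromagnets with arbitrary even single-site potentials. With four equal indices it reads $\mathbb E[p^4]\le3(\mathbb E[p^2])^2$. The inequality is known under additional hypotheses, such as convexity of the derivative of the potential on $[0,\infty)$ [EMN]. It can fail under the hypotheses of [MN].

To see this, take one site, $M_{11}=1$ and $\psi(z)=-\log(1+e^{-z^2})$, which is bounded and has bounded derivative. At $q=0$, the conditional measure to which [MN] apply the inequality has density proportional to
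$$e^{-2\psi(p)-p^2}=e^{-p^2}+2e^{-2p^2}+e^{-3p^2}.$$
This is a mixture of centred Gaussians with a nonconstant variance $V$. So
$$\mathbb E[p^4]=3\,\mathbb E[V^2]>3\,(\mathbb E V)^2=3\,(\mathbb E[p^2])^2 .$$
The proof above shows that their main theorem nevertheless holds as stated.

## References

Statement numbers in [MN] and [HM] refer to the arXiv versions.

[CMR] L. Chayes, J. Machta and O. Redner, *Graphical representations for Ising systems in external fields*, J. Stat. Phys. 93 (1998); arXiv:cond-mat/9806312.

[CP] O. Cohen-Alloro and R. Peled, *Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms*, arXiv:1711.00259.

[EHL] D. van Engelenburg, L. Heeney and M. Lis, *Double cluster swapping for spin models: Pfaffian relations and sharpness*, arXiv:2609.01362.

[EMN] R. S. Ellis, J. L. Monroe and C. M. Newman, *The GHS and other correlation inequalities for a class of even ferromagnets*, Comm. Math. Phys. 46 (1976), 167–182.

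[ES] R. G. Edwards and A. D. Sokal, *Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm*, Phys. Rev. D 38 (1988), 2009–2012.

[F] M. E. Fisher, *Critical temperatures of anisotropic Ising lattices. II. General upper bounds*, Phys. Rev. 162 (1967), 480–485.

[HM] C. Henderson and G. Menz, *Equivalence of a mixing condition and the LSI in spin systems with infinite range interaction*, Stochastic Process. Appl. 126 (2016); arXiv:1410.3924.

[MN] G. Menz and R. Nittka, *Decay of correlations in 1D lattice systems of continuous spins and long-range interaction*, J. Stat. Phys. 156 (2014); arXiv:1309.0857.

[R] D. Ruelle, *Statistical mechanics of a one-dimensional lattice gas*, Comm. Math. Phys. 9 (1968), 267–278.

[S] S. Sheffield, *Random surfaces*, Astérisque 304 (2005).

[SZ] H. Spohn and W. Zwerger, *Decay of the two-point function in one-dimensional O(N) spin models with long-range interactions*, J. Stat. Phys. 94 (1999); arXiv:cond-mat/9811219.

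[Z] B. Zegarlinski, *The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice*, Comm. Math. Phys. 175 (1996), 401–432.
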